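\documentclass{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newcommand{\BR}{{\mathbb R}}
\newcommand{\BZ}{{\mathbb Z}}
\newcommand{\BC}{{\mathbb C}}
\newcommand{\rc}{{\check r}}
\newcommand{\ec}{{\check e}}
\newcommand{\fc}{{\check f}}
\newcommand{\one}{{\mathbf 1}}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem*{definition}{Definition}
\begin{document}
\title[Hurwitz action]{Hurwitz action on tuples of arbitrary real reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

Michel \cite{Michel}, replacing a faulty proof in \cite{Humphries}, showed that $n$ reflections of $\BR^n$ with a symmetric invertible Cartan matrix generate a finite group as soon as their Hurwitz orbit is finite. This note removes the assumptions on the Cartan matrix. When the orbit is finite, the conclusion persists for arbitrary real reflections, in any number and any dimension (Theorem~\ref{th1}).

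The harder question, which comes from isomonodromy, only assumes the orbit to be finite up to conjugacy. For symmetric Cartan matrices it was settled by Dubrovin and Mazzocco \cite{DM} when $n=3$ and by Stefanov \cite{Stefanov} for all $n\ge3$, and only finite Coxeter groups appear. I give the complete answer for irreducible tuples of real reflections, without symmetry (Theorem~\ref{th2}). Besides the finite groups, one finds two infinite series and the subtuples of four exceptional one-parameter families, of lengths $4$, $6$, $6$ and $8$. With one more family of length $6$, the list is also complete over $\BC$ for the orbits in which some tuple has two terms generating an infinite group. I do not classify the remaining non-real tuples.

For $n=3$ the question is part of the classification of algebraic solutions of Painlev\'e VI, see \cite{Boalch,LT}. The use of twists of infinite order comes from \cite{DM,LT}. Varying $\lambda$ in the matrix $\lambda U+L$ below amounts to middle convolution, as in \cite{Boalch,LLL}. This operation brings the families $X_4$ and $X_6$ down to rank two, where the finite orbits are known \cite{LT,Diarra,LLL,BM}. I do not know of an earlier appearance of the other three. None of these classifications is used in the proofs.

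\subsection{Hurwitz action}
The braid group $B_n$ acts on $n$-tuples of elements of a group, the generator $\sigma_i$ replacing $(s_i,s_{i+1})$ by $(s_{i+1},s_{i+1}^{-1}s_is_{i+1})$. The following facts are in \cite{Michel}. The product $c=s_1\cdots s_n$ is invariant. The braid $\gamma=\sigma_1\cdots\sigma_{n-1}$ acts as a cyclic rotation followed by a conjugation, and $\gamma^n$ acts as conjugation by $c$. Each subsequence of a tuple is the beginning of some tuple of its orbit.

\begin{definition}
A piece of a tuple is a subsequence of a conjugate of a tuple of its Hurwitz orbit.
\end{definition}

The set of pieces is stable under Hurwitz moves, cyclic rotations and passage to subsequences. In particular, if $A,B$ are tuples and $h$ is the product of $A$, then
\begin{equation}\label{turn}
(A,a,B)\text{ is a piece if and only if }(A,B,hah^{-1})\text{ is a piece.}
\end{equation}

\subsection{Cartan matrix}
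All our reflections have order $2$ and act on a complex vector space $V$ of finite dimension. We write $s_i(v)=v-\rc_i(v)r_i$ with $\rc_i(r_i)=2$. The Cartan matrix $C_{ij}=\rc_i(r_j)$ is defined up to conjugation by diagonal matrices, and we speak of its \emph{class}. It can be chosen real when the reflections are real. The \emph{value} of the pair $(s_i,s_j)$ is $x_{ij}=C_{ij}C_{ji}$. Two terms are \emph{linked} if $C_{ij}$ or $C_{ji}$ is non-zero, and the word \emph{connected} refers to this graph.

The move $\sigma_i$ introduces the root $r_i-C_{i+1,i}r_{i+1}$ with coroot $\rc_i-C_{i,i+1}\rc_{i+1}$. Thus $B_n$ acts on the classes.

\begin{definition}
A tuple, or its Cartan matrix, is $C$-finite if the class of this matrix has a finite orbit.
\end{definition}

This property passes to pieces. Suppose that the group generated is irreducible. Then the tuple is connected, the roots span $V$ and the coroots span $V^*$, so $V=\BC^n/\ker C$. Hence in this case the tuple is $C$-finite exactly when its Hurwitz orbit is finite up to conjugacy. Any $C$ also has a \emph{free model}, the tuple acting on $\BC^n$ whose roots form the canonical basis.

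For a triple put $\Pi=C_{12}C_{23}C_{31}$, $\Pi'=C_{13}C_{32}C_{21}$ and $\Sigma=\Pi+\Pi'$. After the move $\sigma_1$ the new quantities are
\begin{equation}\label{flip}
x'_{12}=x_{12},\quad x'_{13}=x_{23},\quad x'_{23}=x_{13}+x_{12}x_{23}-\Sigma,\quad \Sigma'=2x_{12}x_{23}-\Sigma.
\end{equation}

\begin{lemma}\label{cycles}
Assume that, in every piece, $C_{ij}=0$ implies $C_{ji}=0$. If the pieces have only finitely many values, the tuple is $C$-finite. If $\Pi=\Pi'$ in every piece of length $3$, then $C$ can be chosen symmetric.
\end{lemma}
\begin{proof}
The class of $C$ is determined by the values and by the products of entries along the chordless cycles of the graph. It contains a symmetric matrix if each such cycle gives the same product in both directions.

Consider a piece whose graph is a chordless cycle of length at least $4$, and an edge $i<j$ with $j-i$ minimal. The terms in between commute with $s_i$, so we may assume $j=i+1$. Apply $\sigma_i$ and delete $s_j$. This gives a shorter chordless cycle, whose two products are the opposites of the former ones. So the two products of any chordless cycle are, up to a common sign, the numbers $\Pi,\Pi'$ of some piece. Finally $\Pi\Pi'$ and, by \eqref{flip}, $\Pi+\Pi'$ are determined by values of pieces.
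\end{proof}

\subsection{Coxeter element}
Write $C=U+L$, with $U$ upper and $L$ lower unipotent triangular. By \cite{Coleman} (see also \cite{Michel}), in the free model $c$ has fixed space $\ker C$ and characteristic polynomial $\chi=\det(\lambda U+L)$. For a triple,
\begin{equation}\label{cubic}
\chi=(\lambda+1)^3-\lambda(\lambda+1)(x_{12}+x_{23}+x_{13})+\lambda^2\Pi+\lambda\Pi'.
\end{equation}

Suppose that $C$ is Hermitian. One checks at once that $\sigma_i$ replaces $U$ by $M^*UM$, where $M$ expresses the new roots in terms of the old ones. So if $|\xi|=1$ and
$$H=\xi U+\bar\xi L$$
is positive semi-definite, it stays so along the orbit. Its $2\times2$ minors then show that all values of pieces lie between $0$ and $(\xi+\bar\xi)^2$.

From now on $\omega$ denotes a primitive cube root of unity.

\begin{lemma}\label{positive}
Let $C(q)$ have entries in $\BZ[\omega][q,q^{-1}]$ and, after conjugation by a constant diagonal matrix, be Hermitian for $|q|=1$. Assume that for each $q$ of the unit circle outside a finite set $F$, the matrix $H$ is positive semi-definite for some $\xi\ne1$. Then $C(q)$ is $C$-finite for every $q\in\BC^*$ which is not a root of unity.
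\end{lemma}
\begin{proof}
Each value of a piece is a Laurent polynomial $N(q)$ over $\BZ[\omega]$. On the circle $0\le N\le4$, and $N<4$ outside $F$. Suppose $N$ is not constant, with leading term $\beta q^d$ and constant term $N_0$. The mean of $N$ over the points $q\zeta$ with $\zeta^d=1$ is $N_0+\beta q^d+\bar\beta q^{-d}$, and it stays in $[0,4]$. As $|\beta|\ge1$, we get that $\beta$ is a root of unity and $N_0=2$. Moreover $N$ agrees with this mean at the $2d$ points where the mean is $0$ or $4$. Hence $N=2+\beta q^d+\bar\beta q^{-d}$, and $d\le|F|$.

So there are finitely many polynomials $N$, and those which are not zero vanish only at roots of unity. If $N$ is zero, both corresponding entries are zero by Hermitian symmetry. Lemma \ref{cycles} applies.
\end{proof}

\subsection{Examples}
Here $q\in\BC^*$ is not a root of unity.

A tuple is \emph{monomial of genus zero} if, in some basis of $V$, its terms are monomial matrices whose permutations define a connected branched covering of the sphere of genus zero. In other words, the permutations act transitively and the number of transpositions among them is $\dim V+\kappa-2$, where $\kappa$ is the number of cycles of $c$. Such a tuple is $C$-finite. Indeed, up to conjugacy it is given by the covering and a local system of rank one on the punctured covering surface. In genus zero this system is determined by its local monodromies, which are $\pm1$ or the products of the entries of $c$ along its cycles. This leaves finitely many possibilities along the orbit.

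Let $P_n(q)$ be the Cartan matrix with entries $1-q$ above the diagonal and $1-q^{-1}$ below it; it gives the classical monodromy of the Pochhammer equation. Its class is fixed by $B_n$. In fact $\sigma_i$ does not change the matrix, if the new roots are taken to be
\begin{equation}\label{burau}
r_{i+1}\quad\text{and}\quad q\,s_{i+1}(r_i)=qr_i+(1-q)r_{i+1}.
\end{equation}

Write $\one$ for a block all of whose entries are $1$. The \emph{exceptional matrices} are the four matrices
$$\begin{pmatrix}P_k(q)&\one\\p\one&P_m(q')\end{pmatrix}\qquad\text{with}\qquad
\begin{array}{c|cccc}&k&m&p&q'\\\hline
X_4&2&2&2&-q^{-1}\\X_6&4&2&1&-q^{-2}\\X_8&4&4&1&-q^{-1}\\Z_6&3&3&1&\omega q^{-1}\end{array}$$
and the matrix
$$Y_6=\begin{pmatrix}P_3(q)&\one\\\one&K\end{pmatrix},\qquad K=\begin{pmatrix}2&1&1+q^{-1}\\1&2&1\\1+q&1&2\end{pmatrix}.$$

\begin{proposition}\label{examples}
The exceptional matrices, and thus their principal submatrices, are $C$-finite.
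\end{proposition}
\begin{proof}
We check the assumption of Lemma \ref{positive}, after conjugating so that both off-diagonal blocks are $\sqrt p\,\one$. Put $q=e^{2\pi i\theta}$ and $\xi=ie^{-\pi i\alpha}$. We ignore finitely many $\theta$. By complex conjugation we may assume $\omega=e^{2\pi i/3}$ for $Z_6$, and $0<\theta<\frac12$ in the other cases. Since $\det H=\xi^{-n}\chi(\xi^2)$, if $\chi=\prod(\lambda+e^{2\pi ib_j})$ with $\sum b_j=0$ then $\det H=\prod2\sin\pi(\alpha+b_j)$.

For $P_k(q)$ one has $\chi=(\lambda+q^{-1})^{k-1}(\lambda+q^{k-1})$. Looking at leading minors, we get:
\begin{equation}\label{pd}
\text{for $P_k(q)$, $H$ is positive definite if $\alpha-\theta$ and $\alpha+(k-1)\theta$ lie in $(0,1)$.}
\end{equation}
For $\alpha=\theta$, all entries of this $H$ are equal to $2\sin\pi\theta$. Also $\lambda U+L$ sends $(q^{k-1},\ldots,q,1)$ to $(\lambda+q^{k-1})(1,\ldots,1)$. So the entries of its inverse have sum $[k]_q/(\lambda+q^{k-1})$, where $[k]_q=1+q+\cdots+q^{k-1}$. This computes all the block determinants below.

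For a matrix with two blocks $P_k(q)$ and $P_m(q')$, the polynomial $\chi$ is the product of $(\lambda+q^{-1})^{k-1}(\lambda+q'^{-1})^{m-1}$ and
$$(\lambda+q^{k-1})(\lambda+q'^{m-1})-p\lambda[k]_q[m]_{q'}.$$
In the four cases of the table, this last factor equals $(\lambda+q^{-1})(\lambda+q'^{-1})$. Take $\alpha=\theta$, so that $\xi^2=-q^{-1}$. The first $k$ rows of $H$ are equal, so it is enough to consider the submatrix with $k$ replaced by $1$. Its determinant vanishes, because $\lambda+q^{k-1}=[k]_q(\lambda+1)$ at $\lambda=-q^{-1}$. Hence $H$ is positive semi-definite as soon as its second diagonal block is positive definite. The same holds with the two blocks exchanged.

Write $q'=e^{2\pi i\theta'}$, with $\theta'=\frac12-\theta$ for $X_4$ and $X_8$, with $\theta'=\frac12-2\theta$ for $X_6$, and with $\theta'=\frac13-\theta$ and $-\frac13<\theta<\frac23$ for $Z_6$. Take $\alpha=\max(\theta,\theta')$. In each case \eqref{pd} applies to the block with the smaller parameter, as required.

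For $Y_6$, the principal submatrices on the following indices have the following polynomials:
$$\begin{array}{l|l}
1234&(\lambda+q^{-1})^2(\lambda^2-q\lambda+q^2)\\
12345\text{ and }12346&(\lambda+q^{-1})^2(\lambda-q)(\lambda^2-q)\\
123456&(\lambda+q^{-1})^2(\lambda^2-q)^2\\
3456&(\lambda^2-q)(\lambda^2-q^{-1}).
\end{array}$$
If $\theta<\frac13$ take $\alpha=(1-\theta)/2$, so that $\xi^4=q$. The block $1234$ of $H$ is positive definite, by \eqref{pd} and the first line, where the $b_j$ are $-\theta,-\theta,\theta\pm\frac13$. By the next two lines its Schur complement has zero diagonal and zero determinant, so it is zero.

If $\theta>\frac13$ take $\alpha=\theta$. The first three rows of $H$ are equal. With $\delta=2\sin\pi\theta>\sqrt3$, the leading minors of the block $3456$ are $\delta$, $\delta^2-1$, $\delta(\delta^2-2)$ and $2\cos4\pi\theta-2\cos2\pi\theta$, all positive.
\end{proof}

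\subsection{Twists}
\begin{lemma}\label{twist}
Let $(A,B)$ be $C$-finite, with $A$ and $B$ connected, and let $h$ be the product of $A$. There exist $k\ge1$ and $\mu\in\BC^*$ such that
$$\rc_b(h^kv)=\mu\,\rc_b(v)\quad\text{and}\quad\check v(h^kr_b)=\mu\,\check v(r_b)$$
for all $b$ in $B$, all $v$ in the span of the roots of $A$ and all $\check v$ in the span of its coroots.
\end{lemma}
\begin{proof}
Conjugating $A$ by $h$ while keeping $B$ is the action of a braid, so some power of this operation fixes the class. The diagonal blocks of the matrix are unchanged. Hence the diagonal matrix which realizes the equivalence is scalar on $A$ and scalar on $B$.
\end{proof}

Write the value of a pair as $x=2+t+t^{-1}$. The pair is \emph{loxodromic} if $t$ is not a root of unity; then $x\notin\{0,1,2,3,4\}$. A tuple is \emph{tame} if it is $C$-finite and each piece of length $2$ is loxodromic or generates a finite group. In the pieces of a tame tuple, $C_{ij}=0$ implies $C_{ji}=0$, and $x_{ij}=4$ implies $s_i=s_j$.

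\begin{lemma}\label{tame}
A $C$-finite tuple which generates an irreducible group is tame.
\end{lemma}
\begin{proof}
Let a tuple of the orbit begin with a pair $(s_1,s_2)$ which is not loxodromic. The pair generates a finite group except perhaps in two cases.

In the first, just one of $C_{12},C_{21}$ vanishes, say $C_{21}$. Then $s_1s_2$ acts on $\langle r_1,r_2\rangle$ as a Jordan block with eigenvector $r_1$. By Lemma \ref{twist} all the other coroots vanish on $r_1$, so $\BC r_1$ is stable, which is absurd.

In the second $x=4$, and we may take $C_{12}=C_{21}=2$. Then $s_1s_2$ fixes $r_1-r_2$ and adds $2(r_1-r_2)$ to $r_1$. By Lemma \ref{twist} all coroots vanish on $r_1-r_2$, so $r_1=r_2$. Dually $\rc_1=\rc_2$, and $s_1=s_2$.
\end{proof}

Consider a tame tuple which begins with a loxodromic pair. We can write $V=\BC e\oplus\BC e'\oplus V_0$, with coordinates $\ec,\ec'$ vanishing on $V_0$, so that
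$$r_1=e-e',\quad\rc_1=\ec-\ec',\quad r_2=e-te',\quad\rc_2=\ec-t^{-1}\ec'.$$
The matrix of the pair is $P_2(q)$ with $q=-t$, and $h=s_1s_2$ acts by $t,t^{-1},1$ on the three summands. By Lemma \ref{twist}, in each connected component of the remaining terms, either all roots and coroots have zero component on $e',\ec'$, or all have zero component on $e,\ec$. A term linked to the pair is said to be \emph{attached at $e$} in the first case and \emph{attached at $e'$} in the second. It is linked to both $s_1$ and $s_2$. The two cases are exchanged by inverting $t$, and a term attached at $e$ is never linked to a term attached at $e'$.

After a cyclic rotation this applies to any two consecutive terms $s_i,s_j$ with matrix $P_2(q)$, $q$ not a root of unity. For two further terms $g,g'$ it gives:
\begin{equation}\label{rule}
\text{if $C_{gi}=C_{gj}\ne0$ and $g'$ is linked to $g$, then $C_{g'i}=C_{g'j}$ and $C_{ig'}=C_{jg'}$.}
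\end{equation}

The next lemma is an application of the transfer homomorphism. It takes the place of the fact, used in \cite{Michel}, that a power of $c$ is central.

\begin{lemma}\label{transfer}
Consider a connected tame tuple whose orbit has $d$ classes, of which $d_0$ begin with a loxodromic pair.
\begin{enumerate}
\item[(a)] If $d_0=0$, the roots of $\chi$ are roots of unity.
\item[(b)] If $n=3$ and $d_0>0$, then $d<6d_0$.
\end{enumerate}
\end{lemma}
\begin{proof}
We work in the free model. Let $\ell:\BC^*\to\BR$ be any group homomorphism, and let $\lambda,\mu$ be eigenvalues of $c$, with generalized eigenspaces $E_\lambda,E_\mu$. For $T$ invertible and commuting with $c$ put
$$\varphi(T)=\frac{\ell(\det T|_{E_\lambda})}{\dim E_\lambda}-\frac{\ell(\det T|_{E_\mu})}{\dim E_\mu}.$$
Choose tuples $\mathbf s_1,\ldots,\mathbf s_d$ of the orbit which represent the classes. A braid $\beta$ sends $\mathbf s_j$ to $T_j^{-1}\mathbf s_{\beta(j)}T_j$, where $T_j$ commutes with $c$ and, by connectedness, is unique up to a scalar. So $\Phi(\beta)=\sum_j\varphi(T_j)$ defines a homomorphism $B_n\to\BR$. It takes the same value on all the $\sigma_i$. Evaluating it on $\gamma^n$ gives
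\begin{equation}\label{sum}
d\,(\ell(\lambda)-\ell(\mu))=n(n-1)\Phi(\sigma_1).
\end{equation}

We compute $\Phi(\sigma_1)$ as $\Phi(\sigma_1^k)/k$ with $k$ sufficiently divisible. A tuple whose first pair is not loxodromic contributes $0$. Indeed, if its value is not $4$ then $\sigma_1^k$ fixes the tuple. If it is $4$, we may assume that the first two rows of $C$ are equal, as well as the first two columns. Then $\sigma_1$ is realized by the unipotent map which adds $r_2-r_1$ to $r_1$ and $r_2$ and fixes the other roots.

If $d_0=0$, then $\ell$ is thus constant on the eigenvalues, hence zero on them since $\det c=\pm1$. As $\ell$ is arbitrary, (a) follows.

In (b), consider a triple which begins with a loxodromic pair, the third term being attached at $e$. Then $ce'=t^{-1}e'$, and $\sigma_1$ is realized by the map $T$ which multiplies $e'$ by $t^{-1}$ and fixes $\BC e\oplus V_0$. As $c$ has an eigenvalue which is not a root of unity, we can choose $\ell,\lambda,\mu$ with $\ell(\lambda)>0>\ell(\mu)$. Each of the $d_0$ triples then contributes $\varphi(T)\le\max(\ell(\lambda),-\ell(\mu))<\ell(\lambda)-\ell(\mu)$, and \eqref{sum} gives (b).
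\end{proof}

\subsection{Loxodromic pairs}
We keep the notation above for a tame tuple beginning with a loxodromic pair of value $x$. For a term $a$ attached at $e$ write
$$r_a=e-f_a,\qquad\rc_a=p_a(\ec-\fc_a),\qquad f_a\in V_0,\quad\fc_a\in V_0^*.$$
We call $p_a=x_{1a}=x_{2a}$ the \emph{weight} of $a$.

\begin{lemma}\label{weights}
The weight is $1$, $2$ or $x$. A tame triple containing two loxodromic pairs has a Cartan matrix $P_3(q)$.
\end{lemma}
\begin{proof}
Put $p=p_a$. The triple $(s_1,s_2,a)$ has values $x,p,p$, and $\Sigma=px$. If a second pair is loxodromic, cyclic rotation gives $p=x$, and the matrix is then $P_3(-t)$ up to rescaling $r_a$.

Assume $p\ne x$. As the class of $P_3(q)$ is fixed by $B_3$, no class of the orbit has two loxodromic pairs. By cyclic rotation, exactly $3d_0$ classes have one. Apply $\sigma_1$ to the $d_0$ classes whose loxodromic pair is in positions $1,3$. For each of them, with its own $x$ and $p$, formula \eqref{flip} gives the values $p,p$ and $x'=x+p^2-px$, with $\Sigma'=2p^2-px$. If $x'$ were always different from $p$ and never loxodromic, these classes and their rotations would be $3d_0$ further classes, contradicting Lemma \ref{transfer}(b).

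So in some class either $x'=p$, which gives $p=1$, or $x'$ is loxodromic, whence $\Sigma'=px'$ and $p=2$. If $p=1$, the class is that of three monomial transpositions in dimension $3$. If $p=2$, it is that of two monomial transpositions and a change of sign in dimension $2$. In these models the weight is $1$, respectively $2$, for every loxodromic pair of the orbit.
\end{proof}

For two terms attached at $e$ put $W_{ab}=\fc_a(f_b)$, so that $C_{ab}=p_a(1+W_{ab})$. If $\tilde a=hah^{-1}$ as in \eqref{turn}, then $\tilde a$ has the same weight as $a$, and
\begin{equation}\label{Wturn}
W_{b\tilde a}=t^{-1}W_{ba},\qquad W_{\tilde ab}=tW_{ab}.
\end{equation}
If $p_a=1$, the reflection $aba$ has a root and a coroot with components $-W_{ab}$ on $e$ and $-p_bW_{ba}$ on $\ec$. Thus
\begin{equation}\label{aba}
\text{if $p_a=1$, either $W_{ab}=W_{ba}=0$ or $aba$ has weight $p_bW_{ab}W_{ba}\neq0$.}
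\end{equation}

\begin{lemma}\label{two}
Let $(s_1,s_2,a,b)$ be a piece, with $a$ and $b$ attached at $e$.
\begin{enumerate}
\item[(a)] Suppose that one weight is $2$, and call $p$ the other. Either $W_{ab}=W_{ba}=0$ and $(p,x_{ab})$ is $(1,2)$ or $(2,4)$, or the piece has matrix $X_4$ and $(p,x_{ab})=(2,4-x)$.
\item[(b)] If both weights are $1$, then $W_{ab}=W_{ba}=0$ or $W_{ab}W_{ba}\in\{1,x\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) By \eqref{turn} and \eqref{Wturn} we may assume $p_a=2$, so $W_{aa}=0$. The product $ha$ fixes $f_a$ and $\fc_a$. Composition with $ha$ multiplies $(1+t)e-2f_a$ and $(1+t)\ec-2t\fc_a$ by $-t$. So Lemma \ref{twist}, applied with $A=(s_1,s_2,a)$, leaves two cases:
$$W_{ab}=W_{ba}=0,\qquad\text{or}\qquad W_{ab}=-\tfrac12(1+t^{-1}),\quad W_{ba}=-\tfrac12(1+t).$$
They give $x_{ab}=2p$ and $x_{ab}=p(4-x)/2$ respectively. If $p=x$, the pair $(s_1,b)$ is loxodromic, so $x_{ab}=x_{1a}=2$; then $x$ is $1$ or $2$, which is absurd. If $p=1$ in the second case, $bab$ has weight $x/2$ by \eqref{aba}, contradicting Lemma \ref{weights}. If $p=2$ in the second case, the matrix is $X_4$.

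(b) By \eqref{aba} and Lemma \ref{weights}, we need only exclude that $b'=aba$ has weight $2$. If it did, (a) would give $W_{ab'}=W_{b'a}=0$, and $b=ab'a$ would not be linked to $s_1$.
\end{proof}

\subsection{The main theorems}
We first treat the tuples without loxodromic pairs. The end of the proof follows \cite{Michel}, which uses an argument of Vinberg given in \cite{DM}.

\begin{proposition}\label{finite}
Consider a tame tuple with a real or symmetric Cartan matrix, none of whose pieces is a loxodromic pair. Then $C$ can be chosen real, symmetric and positive semi-definite, and the group induced on $\BC^n/\ker C$ is finite.
\end{proposition}
\begin{proof}
All values have the form $4\cos^2(k\pi/m)$, so a symmetric $C$ is real. By Lemma \ref{transfer}(a), applied to connected components, the polynomial $\chi$ of any piece has only roots of unity as roots. It is real with constant term $1$, hence palindromic. By \eqref{cubic} we get $\Pi=\Pi'$, so by Lemma \ref{cycles} we may take $C$ symmetric. Its entries $\pm2\cos(k\pi/m)$ are then integers of a totally real number field.

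Each principal minor of $C$, or of a Galois conjugate of $C$, is the value at $1$ of a real monic polynomial whose roots are roots of unity. So it is non-negative, and all conjugates of $C$ are positive semi-definite. The form $C$ is invariant under the group. For $g$ in the group, the numbers $C(gr_i,r_j)$ are thus integers of our field with all conjugates in $[-2,2]$. There are finitely many such integers, and they determine the action of $g$ on $\BC^n/\ker C$.
\end{proof}

\begin{theorem}\label{th1}
Let $(s_1,\ldots,s_n)$ be a tuple of real reflections, or more generally a tuple of reflections with a real or symmetric Cartan matrix. Its Hurwitz orbit is finite if and only if it generates a finite group.
\end{theorem}
\begin{proof}
Only one direction needs a proof, so assume that the orbit is finite. For each piece, some power of its product commutes with its terms. For a pair $(a,b)$, this power is also inverted by $a$, so $ab$ has finite order. Thus Proposition \ref{finite} applies, and we choose $C$ as there.

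Let $v\in\ker C$ be a non-zero vector of minimal support $I$, and let $c_I$ be the product of the corresponding subsequence. As $C$ is semi-definite, the principal submatrix on $I$ has kernel $\BC v$. So in the free model of the subsequence, $c_I$ has a fixed space of dimension one. But $1$ has even multiplicity as a root of a palindromic polynomial, so $c_I$ is not diagonalizable there. On the other hand, in $V$ a power of $c_I$ has all the $r_i$ for $i\in I$ as eigenvectors. These roots are therefore linearly dependent. Any relation between roots lies in $\ker C$, so $\sum v_ir_i=0$.

The vectors of minimal support span $\ker C$. Hence the span $R$ of the roots is isomorphic to $\BC^n/\ker C$. By duality the span of the coroots has the same dimension, so $V=R\oplus\bigcap\ker\rc_i$. The group thus acts faithfully on $R$, and it is finite.
\end{proof}

\begin{theorem}\label{th2}
Let $(s_1,\ldots,s_n)$ be a tuple of reflections generating an irreducible group. Assume either that the reflections are real, or that some tuple of the orbit has two terms generating an infinite group. Then the Hurwitz orbit is finite up to conjugacy if and only if one of the following holds, with $q$ not a root of unity:
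\begin{enumerate}
\item[(i)] the group is finite;
\item[(ii)] the tuple is monomial of genus zero;
\item[(iii)] the tuple has Cartan matrix $P_n(q)$;
\item[(iv)] some tuple of the orbit has as Cartan matrix a principal submatrix of $X_4$, $X_6$, $Y_6$, $Z_6$ or $X_8$.
\end{enumerate}
For real reflections $q$ can be taken real and $Z_6$ can be omitted.
\end{theorem}
\begin{proof}
We have seen that these tuples are $C$-finite. Conversely a $C$-finite irreducible tuple is tame, by Lemma \ref{tame}. If no piece is a loxodromic pair, our assumption says that the reflections are real, and Proposition \ref{finite} gives (i). So assume that some piece is a loxodromic pair. Parameters called $q$ are never roots of unity in this proof.

We start with a remark. \emph{If a tuple of the orbit has the form $(A,J)$ with $A$ non-empty, Hurwitz moves in $J$ can make every term of $J$ linked to some term of $A$.} Indeed, move the unlinked terms unchanged to the end; this keeps the others linked. If there are unlinked terms, by connectedness one of them, $b$, is linked to a linked term. Move $b$ unchanged to the left until it follows such a term $a$, and replace $(a,b)$ by $(aba,a)$. The number of linked terms has increased.

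\medskip\noindent\emph{Case 1: some piece $(s_1,s_2,a,b)$ has matrix $X_4$.} We show that $n=4$. Otherwise there is a connected piece $(s_1,s_2,a,b,g)$. Both $(s_1,s_2)$ and $(a,b)$ are loxodromic, and the terms of each pair have weight $2$ with respect to the other.

Suppose that $g$ is linked to both pairs. Lemma \ref{two}(a), applied to each pair, shows first that $x_{1g},x_{ag}\in\{1,2\}$. It then shows that $(x_{1g},x_{ag})$ and $(x_{ag},x_{1g})$ are both equal to $(1,2)$, which is absurd.

Suppose that $g$ is linked to only one pair. Let $s$ be the term of that pair cyclically adjacent to $g$, and replace $g$ by $sgs$ by a Hurwitz move. With respect to the other pair, $s$ has weight $2$ and $sgs$ has weight $2x_{sg}$, while their value is $x_{sg}$. Lemma \ref{two}(a) excludes this too.

\medskip\noindent\emph{Case 2: no piece has matrix $X_4$ or $P_3(q)$.} We prove (ii). Take a tuple $(s_1,s_2,J)$ of the orbit with $(s_1,s_2)$ loxodromic and all terms of $J$ attached. The weight $x$ never occurs. So for two terms of weight $1$ attached at $e$, either $W_{ab}=W_{ba}=0$ or $W_{ab}W_{ba}=1$. In the latter case we call them \emph{partners}. Their value is $2+W_{ab}+W_{ab}^{-1}$, so they form a loxodromic pair unless $W_{ab}$ is a root of unity.

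We claim that in a piece beginning with $(s_1,s_2)$ no term has two partners. Otherwise, by \eqref{turn}, there is a piece $(s_1,s_2,a,b,g)$ where $a$ and $g$ are partners of $b$. We may assume that one of $W_{ab},W_{bg}$ is not a root of unity. Indeed, if both are, replace $(a,b,g)$ by $(b,g,\tilde a)$ and then by $(bgb,b,\tilde a)$, and use \eqref{Wturn} and \eqref{aba}. Now, by \eqref{Wturn}, one of the pieces $(a,b,g)$, $(b,g,hah^{-1})$, $(h^{-1}gh,a,b)$ contains two loxodromic pairs. By Lemma \ref{weights} it has matrix $P_3(q)$, a contradiction.

The same holds at $e'$. If $a$ has weight $2$, all coroots vanish on $f_a$ by Lemma \ref{two}(a). If $a,b$ are partners, all coroots vanish on $f_b-W_{ab}f_a$. By irreducibility these vectors are zero, and the dual statements hold as well. Hence $e$, $e'$ and the vectors $f_a$ for $a$ of weight $1$, keeping only one for each couple of partners, form a basis of $V$. In this basis the terms of weight $2$ are changes of sign, and the others are monomial transpositions.

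Two couples of partners attached at the same vector cannot alternate. Otherwise their transpositions would read $(\alpha,\beta,\alpha,\beta)$ with $\alpha\beta$ of order $3$. This is Hurwitz equivalent to $(\alpha,\alpha,\beta,\alpha)$, contradicting the claim. We may separate the terms attached at $e$ from those attached at $e'$, as they commute. Then bring each term $a$ next to its partner; in the transpositions in between, this replaces the common vertex by $f_a$. The transpositions are now the edges of a tree, of which some number $j$ are repeated twice in succession. There are $\dim V-1+j$ of them and their product has $j+1$ cycles, so the genus is zero.

\medskip\noindent\emph{Case 3: some piece has matrix $P_k(q)$ with $k\ge3$.} Choose such a piece $A=(s_1,\ldots,s_k)$ with $k$ maximal over all $q$. If $k=n$ we have (iii). Otherwise take a tuple $(A,J)$ of the orbit in which the $m\ge1$ terms of $J$ are linked to $A$. Weights and the numbers $W$ refer to $(s_1,s_2)$, with $t=-q$.

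Let $(A,a)$ be any piece with $a$ linked to $A$. Looking at consecutive pairs of $A$, we see that $a$ is linked to all the $s_i$. Then \eqref{rule} shows that $C_{ai}$ and $C_{ia}$ do not depend on $i$. The weight of $a$ is not $x$, by maximality of $k$. It is not $2$ by Lemma \ref{two}(a), since $s_3$ has weight $x$. So it is $1$, and $C_{ai}=C_{ia}=1$. It remains to find $k$ and the entries $C_{ab}=1+W_{ab}$ for $a,b$ in $J$.

Let $(A,a,b)$ be a piece with $a,b$ linked to $A$. Then $(s_1,\ldots,s_{k-1},s_kas_k,b)$ is a piece of the same shape, where $s_kas_k$ has root $q^{-1}(r_a-r_k)$ and coroot $q(\rc_a-\rc_k)$. Repeating this operation replaces $(w_0,w'_0)=(W_{ab},W_{ba})$ by
$$w_{j+1}=qw_j-1,\qquad w'_{j+1}=q^{-1}w'_j-1.$$
Put $N_j=w_jw'_j$. Lemma \ref{two}(b) gives, without using maximality,
\begin{equation}\label{N}
w_j=w'_j=0\quad\text{or}\quad N_j\in\{1,x\},\qquad\text{for }0\le j\le k-2.
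\end{equation}

This implies $k\le4$. Otherwise $(s_1,s_2,s_3,as_4a,as_5a)$ would be a piece of the above shape, with $w_0=-q$ and $w'_0=-q^{-1}$. It would have $N_1=(2-x)^2$, and \eqref{N} would force $x\in\{1,2,3,4\}$.

By maximality $aba$ does not have weight $x$, so $N_0\ne x$. The move \eqref{turn} gives a piece $(A,b,\hat a)$ in which, by \eqref{Wturn},
\begin{equation}\label{around}
W_{b\hat a}=-q^{-1}w'_{k-2},\qquad W_{\hat ab}=-qw_{k-2}.
\end{equation}
So $N_{k-2}\ne x$ as well. Note that if $N_0=1$ and $v=qw_0$, then $N_1=2-v-v^{-1}$, while $x=2-q-q^{-1}$.

For $k=3$ we get $W_{ab}\in\{0,q^{-1},-\omega q^{-1}\}$, with either value of $\omega$. The move \eqref{around} exchanges $0$ and $q^{-1}$, and fixes $-\omega q^{-1}$.

For $k=4$, the case $w_0=0$ gives $N_2=4-x$ and is excluded. So $v\in\{1,-\omega,q,q^{-1}\}$. If $v=-\omega$, then $N_2=2-\omega^2q-\omega q^{-1}$ is neither $0$ nor $1$. If $v=q$, then $w_2=q^2-q-1$ and $w'_2=q^{-2}-q^{-1}-1$ are not both zero, and $N_2=1-(q-q^{-1})^2\ne1$. Hence $W_{ab}\in\{q^{-1},q^{-2}\}$.

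In all cases a non-zero $W_{ab}$ has inverse $W_{ba}$ and is not a root of unity. So for a piece $(A,a_1,a_2,a_3)$ with the $a_i$ linked to $A$, \eqref{rule} gives
\begin{equation}\label{three}
W_{12}\ne0\Rightarrow W_{13}=W_{23},\qquad W_{23}\ne0\Rightarrow W_{12}=W_{13}.
\end{equation}
Thus these three numbers are equal, or at most one of them is non-zero.

Suppose $k=4$. Then $J$ has matrix $P_m(-u)$ with $u\in\{q^{-1},q^{-2}\}$, and $m\le4$ by maximality. If $u=q^{-1}$ we get a submatrix of $X_8$. If $u=q^{-2}$ and $m\ge3$, consider the piece $(s_1,s_2,a_2,a_3,\tilde a_1)$. By \eqref{rule} we have $W_{a_2a_3}=W_{a_2\tilde a_1}$, that is $q^{-2}=-q$, which is absurd. So $m\le2$ and we get a submatrix of $X_6$.

Suppose $k=3$. The move \eqref{around} sends $(W_{12},W_{23},W_{13})$ to $(W_{23},W_{13}^*,W_{12}^*)$, where $*$ exchanges $0$ and $q^{-1}$ and fixes the other values. The result must also satisfy \eqref{three}. This leaves only
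$$(u,u,u)\text{ with }u\ne0,\qquad(q^{-1},0,0),\qquad(0,q^{-1},0),\qquad(0,0,q^{-1}).$$
If a value $-\omega q^{-1}$ occurs, it follows that $J$ has matrix $P_m(\omega q^{-1})$. Then $m\le3$ and we get a submatrix of $Z_6$.

Otherwise each triple has an odd number of non-zero $W$. So the terms of $J$ can be coloured $0$ or $1$ in such a way that $W_{ab}\ne0$ exactly when $a$ and $b$ have the same colour. The move \eqref{around} sends the first term to the end and changes its colour. Up to this move and the exchange of the two colours, a word of length at most $4$ is constant, or $010$, or $0101$. A constant word has length at most $3$ by maximality, and gives a submatrix of $X_8$. The word $010$ gives $Y_6$.

Finally $0101$ does not occur, which also shows that $m\le3$. For then $(s_1,s_2,a_1,\ldots,a_4)$ would have the Cartan matrix of a monomial tuple, in which the $a_i$ are transpositions $(\alpha,\beta,\alpha,\beta)$ moving $e$. As in Case 2, Hurwitz moves would produce three terms lying over $\alpha$. These satisfy $W_{13}=W_{12}W_{23}\ne0$. By \eqref{three} the three numbers would be equal to $1$, which is not an allowed value.

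\medskip
It remains to prove the last assertion. For real reflections the products $\Pi$ of all pieces are real. In Cases 1 and 3, the first three terms have $\Pi=2(1-q)$ or $\Pi=x(1-q)$, so $q$ is real. Likewise $(s_1,a,b)$ has $\Pi=1+W_{ab}$ in Case 3, which excludes $W_{ab}=-\omega q^{-1}$.
\end{proof}

In particular, only (i), (ii) and (iii) occur for $n\ge9$, and this bound is sharp. Indeed $X_8$ has $\chi=(\lambda-q)^4(\lambda+q^{-1})^4$, so for real $q\ne0,\pm1$ its free model generates an infinite irreducible subgroup of $\mathrm{GL}(\BR^8)$. This polynomial is not that of a matrix $P_8$. Nor is it that of a monomial tuple of genus zero with $n=\dim V$, since there $c$ has at most two cycles.

The assumption on the Cartan matrix in Theorem \ref{th1} cannot be dropped, even for invertible Hermitian matrices. Take $P_3(q)$ with $q=e^{3\pi i/5}$. The Hurwitz moves are still realized by the maps \eqref{burau}, which are Burau matrices of order $5$. These generate a finite group \cite{Coxeter}, so the Hurwitz orbit is finite. But $\det C=(2+q+q^{-1})(q+q^{-1})<0$, so the three reflections generate an infinite group.

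\end{document}
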